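# Finite temperature Equilibrium of 2D Tilted Dipolar Bose Gas: Stripes, Collapse and Exactness of the RPA Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random phase approximation (RPA) locates the linear instabilities of a 2D dipolar Bose gas, but does not determine its equilibrium state. We analyze the nonlinear mean-field free energy whose linear response is the finite-temperature RPA. For tilt angles $\theta\ge45^\circ$ we prove that no two-dimensional pattern has lower free energy than the best stripes, at any temperature, density and layer thickness. For extended Gross-Pitaevskii functionals this holds down to $\theta=35.26^\circ$. In these ranges we obtain the exact three-body repulsion needed to prevent collapse of a thin layer. In an explicit window of couplings, and at low non-zero temperature, we prove that the RPA line is the exact mean-field phase boundary and that the transition is continuous.

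---

Long-range anisotropic forces can make a quantum fluid break translation symmetry. Dipolar gases are well suited to studying this, because the anisotropy is set by the direction of an external field. Experiments have now reported stripe states in quasi-2D gases [1], and a change from triangular arrays to stripes as the dipoles are tilted [2].

Shen and Quader [3] mapped the instabilities of the 2D gas in temperature, density, dipole strength and tilt angle using the RPA. They interpreted the finite-momentum instability as signaling stripes. Linear response cannot establish this, since the gas may collapse [4], choose another pattern, or undergo a first-order transition earlier.

Work beyond linear response has been variational or numerical. For untilted dipoles with three-body repulsion, Lu et al. [5] found triangular, honeycomb and stripe ground states. Aleksandrova et al. [6] included tilt, assumed a one-dimensional profile, and found both first- and second-order transitions. Extended Gross-Pitaevskii calculations compare candidate patterns at $T=0$ [7] and at $T>0$ [8]. Global optimality of stripes has been proved for certain Ising-type and sharp-interface energies [9,10]. We know of no such result for the dipolar Bose gas.

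In this paper we determine the symmetry of the equilibrium state at large tilt, with no ansatz for the pattern. We then find the collapse threshold, and a regime in which the RPA criterion is necessary and sufficient for the uniform gas to be the equilibrium state. All statements concern the mean-field functionals defined below. Complete proofs are in the Supplemental Materials.

We set $\hbar=m=k_B=1$. Dipoles of moment $d$ move in the $x$-$y$ plane and are tilted by $\theta$ from the $z$ axis towards $x$. For a fixed normalized transverse density profile $\nu(z)$, the interaction is

$$V(\mathbf q)=V_s-w(q)\Big(Aq-B\frac{q_x^2}{q}\Big),\qquad A=2\pi d^2\cos^2\theta,\quad B=2\pi d^2\sin^2\theta,\tag{1}$$

$$w(q)=\iint dz\,dz'\,\nu(z)\nu(z')e^{-q|z-z'|}.$$

The constant $V_s$, of either sign, contains all contact terms. The form factor $w$ is positive, non-increasing and convex. The thin layer of Ref. [3] has $w\equiv1$. We write $V_1(q)=V_s-A|q|w(|q|)$ for the interaction along $q_y$.

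A *state* is a smooth positive density $\rho=n+\sigma$ with mean $n$, periodic on a lattice of any size and shape. It is *striped* if it does not depend on $x$. With $\langle\cdot\rangle$ the spatial average and $\rho_{\mathbf q}$ the Fourier coefficients, the free energy per area is

$$F[\rho]=F_0[\rho]+\tfrac12\sum_{\mathbf q}V(\mathbf q)|\rho_{\mathbf q}|^2+\langle e(\rho)\rangle .\tag{2}$$

The smooth local term $e$ is arbitrary. It may describe three-body forces, the Lee-Huang-Yang energy, or a local thermal correction [11]. We treat two choices of $F_0$.

A) *Hartree theory* at $T>0$. Here $F_0=F_T$ is the exact free energy of ideal bosons with density $\rho$ [12]:

$$F_T[\rho]=\sup_U\{-P[U]-\langle U\rho\rangle\},\qquad P[U]=T\sum_{j\ge1}\frac1j\big\langle e^{-jh/T}(\mathbf r,\mathbf r)\big\rangle .\tag{3}$$

In this formula $h=\mathbf p^2/2+U$, and $U$ runs over bounded periodic potentials, which absorb the chemical potential. We put $\theta_c=45^\circ$.

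B) *Extended Gross-Pitaevskii theory*. Here $F_0=K[\rho]=\langle|\nabla\rho|^2/8\rho\rangle$. We put $\theta_c=\arcsin(1/\sqrt3)\approx35.26^\circ$.

The second variation of $F$ about the uniform gas, for wave vectors along $y$, is

$$R(q)=\frac1{|\chi_0(q)|}+V_1(q)+e''(n).\tag{4}$$

In case A, $\chi_0$ is the static Bose bubble, and for $e=0$ the condition $R<0$ is the RPA instability of Ref. [3]. In case B, $|\chi_0|=4n/q^2$.

Let $f$ be the infimum of $F$ over all states, and $f_1$ the infimum over striped states.

**Theorem 1 (stripes).** *Let $\theta\ge\theta_c$. For any $T$, $n$, $V_s$, $\nu$ and $e$, every state satisfies*

$$F[\rho]\ \ge\ f_1+\tfrac12\,(B-A\tan^2\theta_c)\sum_{\mathbf q\ne0}w(q)\frac{q_x^2}{q}|\rho_{\mathbf q}|^2 .\tag{5}$$

*Hence $f=f_1$. If $\theta>\theta_c$, every state that depends on $x$ has $F>f$.*

Triangular, honeycomb and square crystals are therefore excluded from equilibrium for $\theta>\theta_c$. Wherever the RPA predicts an instability and $f$ is finite, the gas lowers its free energy optimally by a modulation along $y$ alone. This includes separation into wide slabs as a limiting case.

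We next consider collapse. At finite thickness $V$ is bounded, so any $e$ that is bounded below and grows faster than $\rho^2$ keeps $f$ finite. The thin layer is more delicate.

**Theorem 2 (collapse).** *Let $w\equiv1$ and $e=g_3\rho^3/6$ with $g_3\ge0$, and define*

$$\gamma=\frac{A^2}{g_3}=\frac{4\pi^2d^4\cos^4\theta}{g_3}.\tag{6}$$

*If $\gamma>1$, then $f=-\infty$ at any tilt. If $\gamma<1$ and $\theta\ge\theta_c$, then $f$ is finite. Both statements hold for all $T$, $n$ and $V_s$.*

The threshold $\gamma=1$ may be compared with the numerical value $\gamma\approx0.88$ at zero tilt [5]. The model of Ref. [3] has $g_3=0$, so it has no equilibrium state for $\theta<90^\circ$. Its phases are at best metastable until a stabilizing term is added.

We now locate the phase boundary. Let $P_0$ be the ideal-gas pressure at density $n$. It obeys $P_0\le\min(\pi T^2/12,\,nT)$. In case B we set $P_0=0$.

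**Theorem 3 (exactness of the RPA line).** *Let $\theta\ge\theta_c$ and $e=g_3\rho^3/6$. Let $V_1$ be convex for $q>0$, as it is for a thin or a Gaussian layer. Suppose that $R$ attains its minimum $R_*$ at $q_*>0$, and that*

$$\tfrac23\le\gamma_*<1,\qquad \gamma_*=V_1'(q_*)^2/g_3 .\tag{7}$$

*There is $\eta_0>0$, depending only on $\gamma_*$, such that for $\eta=P_0/(nq_*^2)\le\eta_0$ the following hold.*

1. *If $R_*\ge0$, the uniform gas is a global minimizer of $F$. It is the only one if $\theta>\theta_c$.*
2. *If $R_*<0$, then $f=f_1<F[n]$.*
3. *As $R_*\to0^-$ by varying $V_s$, the gain $F[n]-f$ is bounded above and below by positive multiples of $R_*^2$. Any striped state that achieves at least half of this gain has*

$$c|R_*|\le\langle\sigma^2\rangle\le C|R_*|,\qquad \sum_q\min\{1,(|q|/q_*-1)^2\}\,|\sigma_q|^2\le CR_*^2,$$

*with constants independent of its period.*

The transition is thus continuous. The stripe amplitude grows as $|R_*|^{1/2}$, and its weight is concentrated at the RPA wave number. Since $\eta\le\pi T^2/(12nq_*^2)$, a weakly coupled gas with $n\gg q_*^2$ satisfies the temperature condition even for $T$ of order $q_*^2$.

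For the thin layer $\gamma_*=\gamma$, and in case A with $T\ll q_0^2$, where $q_0=2An$, the boundary is

$$V_s+(g_3-A^2)\,n=\frac{P_0}{n^2}\big[1+O(T/q_0^2)\big].\tag{8}$$

The uniform gas is the equilibrium state when the left side is the larger. Because $P_0$ increases with $T$, a cold uniform gas near this line forms stripes on *heating*. Heating-induced modulation is known from calculations and experiments in elongated traps [11].

Some tilt is essential. For $\theta=0$, $T=0$ and $2/3<\gamma<1$, Theorems 1 and 3 both fail, because a hexagonal pattern appears before the linear instability (Sec. S6). We do not claim that our values of $\theta_c$ are the smallest possible.

We have shown that, at large tilt, the mean-field equilibrium problem is exactly one-dimensional, and we have found its collapse threshold and, in the window (7), its phase boundary. We have not proved that the infimum $f_1$ is attained by a strictly periodic profile, and we have not computed $\eta_0$. The transverse profile is frozen, so Theorem 1 does not cover thick layers in which droplets tilt; there triangular order can persist to about $39^\circ$ [7]. Nonlocal exchange and long-wavelength fluctuations of the stripes also lie outside Eq. (2).

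## Acknowledgements

Several tools are borrowed. Slicing a pattern along lines is used in Ref. [9], and the sliced Golden-Thompson inequality appears in Ref. [13]. The square completion in Sec. S3 comes from Calogero-Sutherland collective field theory [14]. Section S5 uses the Stroock-Varopoulos inequality [15]. The value $\gamma=2/3$ appears in Ref. [5] as a multicritical point of the untilted gas.

---

# Supplemental Materials

## S1. Free energy of the ideal Bose gas

The functional $F_T$ is a supremum of affine functionals, so it is convex. It is invariant under translations and rotations.

By the Feynman-Kac formula, $P$ is convex. Averaging $U$ over translations that preserve $\rho$ therefore cannot decrease the bracket in Eq. (3). So $U$ may be taken to have the periods of $\rho$, and to depend only on $y$ when $\rho$ is striped.

For $0<\epsilon<1$,

$$(1-\epsilon)K[\rho]-\frac{\pi T^2}{12\epsilon}\le F_T[\rho]\le K[\rho].\tag{S1}$$

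For the upper bound, note that $P[U]<\infty$ forces $h\ge0$. Testing $h$ on $\psi=\sqrt\rho$ gives $-\langle U\rho\rangle\le K$, and $P\ge0$. For the lower bound take $U=(1-\epsilon)\nabla^2\psi/2\psi$. Then $-\langle U\rho\rangle=(1-\epsilon)K$ and $h\ge\epsilon\mathbf p^2/2$, so $P\le\pi T^2/12\epsilon$.

Let $\mu<0$ be the ideal-gas chemical potential, so that $F_T[n]=\mu n-P_0$. Second-order perturbation theory gives

$$P[-\mu+\delta U]=P_0-n\langle\delta U\rangle+\tfrac12\sum_{\mathbf q}|\chi_0(q)|\,|\delta U_{\mathbf q}|^2+\dots\tag{S2}$$

Let $\rho$ be the ideal-gas density in the potential $\text{const}+u\cos qy$, with the constant chosen so that $\langle\rho\rangle=n$. By convexity this potential attains the supremum in Eq. (3). The free energy is smooth and even in $u$, so

$$F[\rho]-F[n]=\tfrac12R(q)\langle\sigma^2\rangle+O(u^4),\qquad\langle\sigma^2\rangle=\tfrac12\chi_0^2u^2+O(u^4).\tag{S3}$$

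In case B the same expansion of $F$ holds with $\sigma=u\cos qy$. Thus $R(q)<0$ always implies $f_1<F[n]$.

## S2. Reduction to stripes

We prove Theorem 1. It suffices to treat trigonometric polynomials. Indeed, the Fejér means of $\rho$ are positive, have mean $n$, and converge to $\rho$ with all derivatives. They are averages of translates of $\rho$, so their $F_T$ is at most $F_T[\rho]$.

**Slices.** Call a vector $\mathbf u$ *good* if it is parallel to a lattice vector and $\mathbf q\cdot\mathbf u\neq0$ for each of the finitely many $\mathbf q\ne0$ present in $\rho$. Good vectors are dense.

For good $\mathbf u$, each slice $\rho^{\mathbf r}(y)=\rho(\mathbf r+y\mathbf u)$ is a striped state with mean exactly $n$. Hence $F[\rho^{\mathbf r}]\ge f_1$. Averaging over $\mathbf r$ removes the cross terms between different $\mathbf q$ and gives

$$f_1\le\big\langle F_0[\rho^{\mathbf r}]\big\rangle_{\mathbf r}+\tfrac12\sum_{\mathbf q}V_1(\mathbf q\cdot\mathbf u)|\rho_{\mathbf q}|^2+\langle e(\rho)\rangle.\tag{S4}$$

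**Case A.** We claim that for a good unit vector $\mathbf u$,

$$\big\langle F_T[\rho^{\mathbf r}]\big\rangle_{\mathbf r}\le F_T[\rho].\tag{S5}$$

The lines parallel to $\mathbf u$ close on the torus. Label them by the transverse coordinate $\xi$, and let $\ell$ be the coordinate along them. Choose a potential $U_\xi(\ell)$ on each line, and assemble these into one periodic potential $U$.

Split $h=p_\xi^2/2+h_\xi$, where $h_\xi=p_\ell^2/2+U_\xi$. Apply the Golden-Thompson inequality, $\mathrm{Tr}\,e^{-X-Y}\le\mathrm{Tr}\,e^{-X}e^{-Y}$, at each Bloch momentum and integrate. This yields

$$\big\langle e^{-\tau h}(\mathbf r,\mathbf r)\big\rangle\le(2\pi\tau)^{-1/2}\big\langle e^{-\tau h_\xi}(\ell,\ell)\big\rangle_{\ell,\xi}.$$

The right side is the $\xi$-average of the heat traces of the striped potentials $U_\xi$. All coefficients in the series (3) are positive, so $P[U]\le\langle P[U_\xi]\rangle_\xi$. Therefore

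$$F_T[\rho]\ge\big\langle-P[U_\xi]-\langle U_\xi\,\rho\rangle_\ell\big\rangle_\xi .$$

For a fixed potential the bracket is continuous in $\xi$, so its supremum is reached along one countable family of potentials. On each line choose the best of the first $N$ members, which gives a bounded measurable $U$. Letting $N\to\infty$ proves (S5) by monotone convergence.

Insert (S5) in (S4) and let $\mathbf u\to\hat{\mathbf y}$. Since $w$ is non-increasing and $|q_y|\ge q_y^2/q$,

$$V(\mathbf q)-V_1(q_y)\ge w(q)\Big(A\frac{q_y^2}{q}-Aq+B\frac{q_x^2}q\Big)=(B-A)\,w(q)\frac{q_x^2}{q}.$$

This proves Eq. (5) with $\tan^2\theta_c=1$.

**Case B.** The first term in (S4) is now $\langle(\mathbf u\cdot\nabla\rho)^2/8\rho\rangle$. By continuity, (S4) holds for every $\mathbf u$. Take $\mathbf u=(t,1)$, and average over slopes $t$ with the probability density $\frac34(1+t^2)^{-5/2}$. Denoting this average by $\mathbb E$, we have

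$$\mathbb E\,t=0,\qquad\mathbb E\,t^2=\tfrac12,\qquad\mathbb E\,|s+t|=\frac{s^2+1/2}{\sqrt{1+s^2}}.$$

The last identity holds because both sides have second derivative $\frac32(1+s^2)^{-5/2}$ and differ from $|s|$ by $o(1)$ at infinity.

The averaged kinetic term equals $K[\rho]-\langle(\partial_x\rho)^2/16\rho\rangle$, which is at most $K[\rho]$. For the interaction put $X=|q_y+tq_x|$. Then

$$\mathbb EX=q-\frac{q_x^2}{2q},\qquad\mathbb EX^2=q_y^2+\frac{q_x^2}2=q\,\mathbb EX .$$

So $X$ has mean exactly $q$ under the probability weight $X/\mathbb EX$. Since $w$ is convex, Jensen's inequality gives $\mathbb E[Xw(X)]\ge w(q)\,\mathbb EX$. Consequently

$$V(\mathbf q)-\mathbb EV_1(X)\ge(B-A/2)\,w(q)\frac{q_x^2}{q}.$$

This proves Eq. (5) with $\tan^2\theta_c=1/2$. ∎

## S3. Collapse threshold

We prove Theorem 2. For functions of $y$, let $|D|$ and the Hilbert transform $H$ be the Fourier multipliers $|q|$ and $-i\,\mathrm{sgn}\,q$. Then $\langle\rho'H\sigma\rangle=-\langle\sigma|D|\sigma\rangle$ and $\langle(H\sigma)^2\rangle=\langle\sigma^2\rangle$.

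The function $\sigma+iH\sigma$ has only positive frequencies, so its cube has zero mean. This gives $\langle\sigma(H\sigma)^2\rangle=\langle\sigma^3\rangle/3$. Expanding the square on the right below, we find

$$K[\rho]-\frac A2\langle\sigma|D|\sigma\rangle+\frac{A^2}6\big(\langle\rho^3\rangle-n^3\big)=\Big\langle\frac{(\rho'+2A\rho H\sigma)^2}{8\rho}\Big\rangle\ge0.\tag{S6}$$

Let $\gamma<1$, and choose $\epsilon$ with $1-\epsilon>\gamma$. Use (S1), and (S6) with $A$ replaced by $A/(1-\epsilon)$. For striped states this gives

$$F\ge\frac16\Big(g_3-\frac{A^2}{1-\epsilon}\Big)\langle\rho^3\rangle+\frac{V_s}2\langle\rho^2\rangle-\frac{\pi T^2}{12\epsilon}.$$

The right side is bounded below. By Theorem 1, $f$ is finite.

Let $\gamma>1$. For $0<r<1$ take

$$\rho=\frac{n(1-r^2)}{1-2r\cos q_0y+r^2},\qquad H\sigma=\frac{2nr\sin q_0y}{1-2r\cos q_0y+r^2},\qquad q_0=2An .$$

Then $\rho'/\rho=-2AH\sigma$, so the square in (S6) vanishes. Since $F_0\le K$,

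$$F\le\tfrac16(g_3-A^2)\langle\rho^3\rangle+\tfrac12V_s\langle\rho^2\rangle+\tfrac16A^2n^3 .$$

As $r\to1$, we have $\langle\rho^2\rangle=n^2(1+r^2)/(1-r^2)\to\infty$, while $\langle\rho^3\rangle\ge\langle\rho^2\rangle^2/n$. Hence $F\to-\infty$. ∎

## S4. Finite temperature pressure of a modulated gas

Theorem 3 needs an expansion of the pressure that is uniform in the period and in the amplitude.

**Lemma 1.** *Let $S(y)$ be periodic with bounded $S''$. Put $U=\frac12(S''+S'^2)-\mu$, $s=\sinh2S$ and $Q=\langle\min(s^4,s^2)\rangle$. Then*

$$\Big|P[U]-P_0-\tfrac14\sum_q\Pi(q)|s_q|^2\Big|\le CP_0Q,\qquad\Pi(q)=\frac{q^4|\chi_0(q)|}8-\frac{nq^2}2 .\tag{S7}$$

*Moreover $|q^j\Pi^{(j)}(q)|\le CP_0$ for $j=0,1,2$, and $\Pi(q)=2P_0[1+O(T/q^2)]$. All constants are absolute.*

*Proof.* The operator $h_1=\frac12(-\partial_y^2+S''+S'^2)$ is non-negative, with ground state $e^S$. For $\mathrm{Im}\,k>0$, let $e^Su$ be the Floquet solution at energy $k^2/2$ that decays as $y\to+\infty$. With $v=e^{2S}u'/ik$,

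$$u'=ike^{-2S}v,\qquad v'=ike^{2S}u .$$

It follows that $(\mathrm{Re}\,u\bar v)'=-\mathrm{Im}\,k\,(e^{2S}|u|^2+e^{-2S}|v|^2)<0$. Since $u\bar v\to0$ at $+\infty$, we have $\mathrm{Re}\,u\bar v>0$. Thus the periodic function $z=(u-v)/(u+v)$ satisfies $|z|<1$.

With $\kappa=\cosh2S$, the equations give

$$z'=-2ik\kappa z-iks(1+z^2),\qquad (u+v)'=ik(\kappa+sz)(u+v).$$

The quasimomentum is therefore $p(k)=k\langle\kappa+sz\rangle$, and

$$z=-M*\big[s+sz^2+2(\kappa-1)z\big].\tag{S8}$$

Here $M$ has Fourier multiplier $k/(q+2k)$. Its kernel is $-ike^{-2iky}$ on $y<0$, with $L^1$ norm $|k|/(2\,\mathrm{Im}\,k)$. On the ray $\arg k=\pi/8$ this norm does not depend on $|k|$.

We estimate the nonlinear terms on this ray. Put $\lambda=\min(|s|,1)$ and $\Lambda=|s|-\lambda$. Then $\langle\lambda^4\rangle$, $\langle\Lambda\rangle$ and $\langle\Lambda^2\rangle$ are all at most $Q$. Also $0\le\kappa-1\le|s|\lambda$ and $\langle|\kappa-1-s^2/2|\rangle\le Q$.

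From $|z|\le\min(1,4|M|*|s|)$ we get $|z|^4\le C(|M|*\lambda)^4+C|M|*\Lambda$, so $\langle|z|^4\rangle\le CQ$. Hence $Y=|z|^2+2\lambda|z|$ satisfies $Y\le3$ and $\langle Y^2\rangle\le CQ$. By Hölder's and Young's inequalities, the last two terms of (S8) contribute to $\langle sz\rangle$ at most

$$\big\langle|s|\;|M|*(|s|Y)\big\rangle\le C\big(\langle\lambda^4\rangle^{1/2}\langle Y^2\rangle^{1/2}+\langle\Lambda\rangle+\langle\Lambda^2\rangle\big)\le CQ .$$

Symmetrizing the remaining terms in $q\to-q$ gives

$$p(k)=k\Big[1+\frac12\sum_q\frac{q^2}{q^2-4k^2}|s_q|^2+O(Q)\Big].\tag{S9}$$

The number of states per length below energy $k^2/2$ is $\mathrm{Re}\,p(k+i0)/\pi$ [16]. The function $p$ is analytic in the upper half plane and is $O(|k|)$. Integrating by parts and rotating the contour, the heat trace per length of $h_1$ becomes

$$\Theta(\tau)=\frac\tau\pi\,\mathrm{Re}\int_{\arg k=\pi/8}k\,p(k)\,e^{-\tau k^2/2}\,dk .$$

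The leading term of (S9) gives the free value $(2\pi\tau)^{-1/2}$. The error term gives at most $CQ$ times that value. Now

$$P[U]=T\sum_{j\ge1} j^{-1}e^{j\mu/T}(2\pi j/T)^{-1/2}\,\Theta(j/T)$$

has positive weights, so the estimate in (S7) follows for some function $\Pi$. Comparing with (S2) for small $S$ identifies $\Pi$.

On the ray, $q^2/(q^2-4k^2)$ and its first two derivatives $q\,\partial_q$ are uniformly bounded. This function also equals $1+O(|k|^2/q^2)$. Since $\tau=j/T\ge1/T$, these facts give the stated properties of $\Pi$. ∎

In particular,

$$\frac1{|\chi_0(q)|}=\frac{q^2}{4n}\Big(1+\frac{2\Pi(q)}{nq^2}\Big)^{-1}.\tag{S10}$$

## S5. Exactness of the RPA line

We prove Theorem 3. By Theorem 1 it suffices to treat striped states. Measure length in $1/q_*$, density in $n$, and energy density in $nq_*^2$. Then $n=q_*=1$ and $P_0=\eta$.

For a Gaussian layer, the convexity of $V_1$ follows from $qw(q)=2N(0)+2\int_0^\infty N'(z)e^{-qz}dz$. Here $N$ is the autocorrelation of $\nu$, and $N'\le0$.

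For a small $\delta>0$, define

$$\tilde\rho=\max(\rho,\delta),\qquad\varphi=\int_1^\rho\frac{d\rho}{2\sqrt{\tilde\rho}},\qquad\mathcal N=\big\langle[(|D|-1)\varphi]^2+\varphi^4+\varphi^6\big\rangle .$$

Thus $\varphi=\sqrt\rho-1$ wherever $\rho\ge\delta$, and $\mathcal N=0$ only for the uniform gas. The cutoff keeps the trial potential used below under control in regions of very low density.

**Lemma 2.** *Let $\frac1{24}<b\le\frac1{16}$. There are $\delta,c>0$, depending only on $b$, such that*

$$E_b:=\tfrac12\langle\varphi'^2\rangle-\tfrac14\langle\sigma|D|\sigma\rangle+\tfrac18\langle\sigma^2\rangle+b\langle\sigma^3\rangle\ge c\,\mathcal N .$$

*Proof.* Take first $b=1/16$. Let $J=\frac12\int_1^\rho\sqrt{\tilde\rho}\,d\rho$, so that $(d\varphi/d\rho)(dJ/d\rho)=1/4$. By the Cauchy-Schwarz inequality, increments between any two points obey $\Delta\varphi\,\Delta J\ge(\Delta\rho)^2/4$. For increments over a distance $t$,

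$$\langle J|D|\varphi\rangle=\frac1{2\pi}\int\frac{dt}{t^2}\,\langle\Delta J\,\Delta\varphi\rangle .$$

Hence $\langle J|D|\varphi\rangle\ge\frac14\langle\sigma|D|\sigma\rangle$, and

$$E_{1/16}\ge\tfrac12\big\langle(|D|\varphi-J)^2\big\rangle+\langle W\rangle,\qquad W=\frac{\sigma^2}8+\frac{\sigma^3}{16}-\frac{J^2}2 .$$

For $\rho=\psi^2\ge\delta$ we have $J=(\psi^3-1)/3$, and

$$W=\frac{(\psi-1)^4(\psi^2+4\psi+1)}{144}.$$

For $\rho<\delta$ we have $W=1/144+O(\delta)$. So $W\ge c(\varphi^4+\varphi^6)$ everywhere. Also $|J-\varphi|\le C(\varphi^2+|\varphi|^3)$. Together these give $E_{1/16}\ge c_0\mathcal N$, with $c_0$ independent of small $\delta$.

Take next $b=1/24$. Expanding $\langle(\rho'+\tilde\rho H\sigma)^2/8\tilde\rho\rangle\ge0$ as in Sec. S3 gives

$$E_{1/24}\ge-\frac\delta8\big\langle\mathbf 1_{\rho<\delta}\,(H\sigma)^2\big\rangle .$$

We have $\langle\mathbf 1_{\rho<\delta}\rangle\le C\langle\varphi^4\rangle$ and $|\sigma-2\varphi|\le C\varphi^2$. The Hilbert transform is bounded on $L^2$ and on $L^4$ (M. Riesz), with norms independent of the period. Hence $E_{1/24}\ge-C\delta\mathcal N$.

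Since $E_b$ is affine in $b$, the lemma follows on choosing $\delta$ small. ∎

**Lemma 3.** *(a) $|\langle\varphi^3\rangle|+|\langle\sigma^3\rangle|\le C\mathcal N$.*

*(b) Suppose $|G-\beta_1\varphi-\beta_2\varphi^2|\le C|\varphi|^3$ pointwise, with $|\beta_1|,|\beta_2|\le C$. Let $\omega$ be a real even multiplier with $|\omega|\le C\eta$ and $|\omega(q)-\omega(1)|\le C\eta\,\big||q|-1\big|$. Then*

$$\sum_q\omega|G_q|^2=\beta_1^2\sum_q\omega|\varphi_q|^2+O(\eta\mathcal N).$$

*Proof.* (a) Apply to $\varphi$ a smooth Fourier cutoff that is supported in $||q|-1|<1/4$ and equals 1 near $|q|=1$. Call the result $\varphi_1$. No three such wave numbers sum to zero, so $\langle\varphi_1^3\rangle=0$.

Moreover $\langle(\varphi-\varphi_1)^2\rangle\le C\mathcal N$. The cutoff has an integrable kernel, so $\langle\varphi_1^4\rangle\le C\langle\varphi^4\rangle$. Therefore

$$|\langle\varphi^3\rangle|=\big|\langle(\varphi-\varphi_1)(\varphi^2+\varphi\varphi_1+\varphi_1^2)\rangle\big|\le C\mathcal N .$$

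Finally, $\sigma^3=8\varphi^3+O(\varphi^4+\varphi^6)$.

(b) Put $\zeta=G-\beta_1\varphi$, so that $\langle\zeta^2\rangle\le C\mathcal N$. The cross term is $2\beta_1$ times

$$\omega(1)\langle\varphi\zeta\rangle+\langle\zeta\,[\omega(D)-\omega(1)]\varphi\rangle .$$

The first part is $O(\eta\mathcal N)$ by (a). The second is $O(\eta\mathcal N)$ by the Cauchy-Schwarz inequality. ∎

**Lower bound on the free energy.** Put $a=-V_1'(1)$ and $g=a-1/|\chi_0(1)|$. The condition $R'(1)=0$, Eq. (S10) and Lemma 1 give

$$a=\tfrac12+O(\eta),\qquad g=\tfrac14+O(\eta).$$

Also $g_3=a^2/\gamma_*$. By convexity $V_1$ lies above its tangent at $q=1$, so

$$F[\rho]-F[1]-\frac{R_*}2\langle\sigma^2\rangle\ \ge\ F_0[\rho]-F_0[1]-\frac a2\langle\sigma|D|\sigma\rangle+\frac g2\langle\sigma^2\rangle+\frac{g_3}6\langle\sigma^3\rangle.\tag{S11}$$

Fix $\delta$ from Lemma 2 with $b=1/(24\gamma_*)$. In Eq. (3), use the potential of Lemma 1 with

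$$S=\alpha\int_1^\rho\frac{d\rho}{2\tilde\rho},\qquad\alpha=\frac1{1+2\Pi(1)}=1+O(\eta).$$

Integrating by parts and using $\rho\le\tilde\rho$,

$$-\langle U\rho\rangle=\mu+\tfrac12\langle\rho'S'-\rho S'^2\rangle\ge\mu+\tfrac12(2\alpha-\alpha^2)\langle\varphi'^2\rangle .$$

The function $S$ is bounded below, and $s=\sinh(\alpha\ln\rho)$ where $\rho\ge\delta$. For $\eta$ small enough that $\alpha\le3/2$, it follows that $|s-2\alpha\varphi+\alpha\varphi^2|\le C|\varphi|^3$ and $Q\le C\mathcal N$. Lemmas 1 and 3 then give

$$F_0[\rho]-F_0[1]\ge\sum_q\Big[\tfrac12(2\alpha-\alpha^2)q^2-\alpha^2\Pi(q)\Big]|\varphi_q|^2-C\eta\mathcal N .\tag{S12}$$

In case B this holds directly with $\alpha=1$ and $\Pi=\eta=0$, because $K\ge\frac12\langle\varphi'^2\rangle$.

Insert (S12) in (S11) and subtract $2aE_b$. The $|D|$ terms cancel. The remaining coefficients of $\langle\sigma^2\rangle$ and $\langle\sigma^3\rangle$ are $g/2-a/4$ and $g_3/6-2ab$, and both are $O(\eta)$. By Lemma 3, the right side of (S11) is therefore at least

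$$2aE_b+\sum_qx(|q|)\,|\varphi_q|^2-C\eta\mathcal N,$$

where

$$x(q)=\tfrac12(2\alpha-\alpha^2-2a)q^2+2g-a-\alpha^2\Pi(q).$$

We show that $x$ has a double zero at $q=1$. Rearranging,

$$x(q)+a(q-1)^2=\Big[\tfrac12(2\alpha-\alpha^2)q^2-\alpha^2\Pi(q)\Big]-2aq+2g .$$

By (S10), the maximum of the bracket over $\alpha$ is $2/|\chi_0(q)|$, and our $\alpha$ attains it at $q=1$. The bracket is thus tangent to $2/|\chi_0|$ at $q=1$. By the definitions of $a$ and $g$, the function $2/|\chi_0|-2aq+2g$ vanishes there together with its derivative. Hence $x(1)=x'(1)=0$.

Lemma 1 gives $|x|\le C\eta(1+q^2)$ everywhere and $|x''|\le C\eta$ near $q=1$. So $|x(q)|\le C\eta(q-1)^2$ for all $q\ge0$, and the sum containing $x$ is $O(\eta\mathcal N)$. Lemma 2 now yields, for $\eta\le\eta_0(\gamma_*)$,

$$F[\rho]-F[1]\ \ge\ \tfrac12R_*\langle\sigma^2\rangle+c\,\mathcal N .\tag{S13}$$

**Conclusion.** Part 1 of Theorem 3 follows from (S13) and Theorem 1. Part 2 follows from (S3) and Theorem 1.

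For part 3, note that $\langle\sigma^2\rangle\le C(\mathcal N^{1/2}+\mathcal N)$. For small $|R_*|$, (S13) then shows that every striped state with $F\le F[1]$ has

$$\mathcal N\le CR_*^2,\qquad\langle\sigma^2\rangle\le C|R_*|,\qquad F\ge F[1]-CR_*^2 .$$

Choosing $u^2$ to be a small multiple of $|R_*|$ in (S3) gives $f\le F[1]-cR_*^2$. By (S13), a state that achieves half of this gain must have $\langle\sigma^2\rangle\ge c|R_*|$. The spectral bound follows from $\mathcal N\le CR_*^2$ and $\sigma=2\varphi+O(\varphi^2)$. ∎

## S6. Low temperature boundary and the untilted gas

Let $w\equiv1$ and $T\ll q_0^2$. For $q\ge q_0/8$, Lemma 1, Eq. (S10) and $P_0\le nT$ give

$$R(q)=\frac{(q-q_0)^2}{4n}+V_s+(g_3-A^2)n-\frac{P_0}{n^2}\big[1+O(T/q_0^2)\big].$$

For $q<q_0/8$ we have $R\ge V_s+g_3n-A^2n/4$, which exceeds $R(q_0)$. The minimum therefore lies near $q_0$, where $\eta=O(T/q_0^2)$. Setting $R_*=0$ gives Eq. (8).

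Finally, take case B with $\theta=0$, $w\equiv1$, $2/3<\gamma<1$ and $R_*=0$. The proof of (S13) for striped states does not use the condition on $\theta$, so $f_1=F[n]$.

In the units of Sec. S5, let $\sigma=u\sum_{i=1}^3\cos\mathbf q_i\cdot\mathbf r$, with unit vectors $\mathbf q_i$ at $120^\circ$ to each other. Then $\langle\sigma|\nabla\sigma|^2\rangle=\frac12\langle\sigma^3\rangle$ and $\langle\sigma^3\rangle=\frac32u^3$, so

$$F[\rho]-F[1]=\frac32\Big(\frac1{24\gamma}-\frac1{16}\Big)u^3+O(u^4).$$

This is negative for small $u>0$. Hence $f<f_1$, and a two-dimensional pattern appears before the linear instability, in agreement with Ref. [5].
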